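# Solving Wave Equations with Moving Interfaces in Arbitrarily Changing Finite Element Spaces: Sharp Fully Discrete Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known a priori error bounds for the wave equation deteriorate with the number of changes of the finite element space. This is an obstacle for dynamic meshes and for unfitted discretizations of moving interfaces, where the space changes at every step. We determine how the error accumulates for the $s$-stage Radau IIA method with mutually unrelated conforming spaces of degree $k$. For $N$ steps of size $\tau$, under a lower bound on $\tau/h$, the accumulated part of the spatial energy error is at most $Ch^k(h/\tau)^k\sum_{n\le N}n^{-(k+1)/(2s)}$. Whenever this sum grows like a power of $N$, the bound is attained on quasi-uniform meshes. The analysis covers interfaces and boundaries moving at any subsonic speed. It yields unfitted methods of arbitrary order that converge optimally in the energy norm and in $L^2$. For $k\ge3$ both optimal orders are reached with $\tau$ proportional to $h$.

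## 1. Introduction

Waves meet moving material boundaries in the acoustics of bubbly liquids [2] and in media whose properties are modulated in space and time [5]. Let a bounded domain $\Omega(t)\subset\mathbb R^d$ be divided by an interface $\Gamma(t)$ into parts $\Omega^\pm(t)$, all transported by the flow
$$
\partial_t\Phi_t(x)=\mathcal V(\Phi_t(x),t),\qquad \Phi_0(x)=x,\qquad 0\le t\le T .
$$
Let $\beta$ take the positive constant values $\beta^\pm$ on $\Omega^\pm(t)$. We study
$$
\partial_t^2u-\nabla\cdot(\beta\nabla u)=f\ \text{ in }\Omega(t),\qquad u=0\ \text{ on }\partial\Omega(t),\tag{1.1}
$$
with given initial displacement and velocity. The equation holds in the sense of space-time distributions. For piecewise smooth solutions this means
$$
[u]_{\Gamma(t)}=0,\qquad \big[(\beta-(\mathcal V\cdot\mathbf n)^2)\nabla u\cdot\mathbf n\big]_{\Gamma(t)}=0 .\tag{1.2}
$$

Unfitted methods solve such problems on one background mesh. For a stationary interface, optimal error estimates are available [1]. For moving geometries, Burman, Frei, Heimann and Reichle [4] recently analyzed a space-time method for the first-order acoustic system in a medium that moves with its boundary. They account for the approximation of the geometry and prove the order $h^{k+1/2}$ in $L^2$. Immersed elements have been used to simulate waves with a moving interface [2], but we know of no convergence theorem for an unfitted discretization of (1.1)–(1.2).

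An unfitted space changes whenever the interface moves, and the effect of such changes is poorly understood even for $\mathcal V=0$. The a priori bounds of Yang [20] and of Karakashian and Makridakis [12] grow with the number of mesh changes. They are optimal only under restrictions on how often, or how much, the mesh is modified. If the space is replaced in each of $N$ steps, the energy argument gives $\sqrt N\,h^k$ instead of $h^k$.

For parabolic equations, Eriksson and Johnson [6] showed that this accumulation does not occur when $h^2\le\gamma\tau$. Guo [8] brought moving interfaces into their framework. His idea is to keep a single weak form and to let the interface act through the approximation spaces, which are then treated like adaptively changing meshes. Strong stability and duality replace the time derivative of the elliptic projection, and the smallness of $\gamma$ absorbs the effect of the changes.

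We carry this idea over to (1.1). The difficulty is that the wave equation has no smoothing property, so strong stability must come from the time discretization. The Radau IIA method damps the frequency $\omega$ only by $1-c(\tau\omega)^{2s}$ per step, while the moving interface transfers energy between frequencies. We control both effects on dyadic frequency bands. The accumulation is then measured by
$$
\epsilon=\frac h\tau,\qquad
\Lambda_j=\sum_{n=1}^Nn^{-j/(2s)}\simeq
\begin{cases}N^{1-j/(2s)},&j<2s,\\ \log(1+N),&j=2s,\\ 1,&j>2s.\end{cases}\tag{1.3}
$$
If $\epsilon^{2k}\Lambda_{2k+1}$ is small, the spatial error is at most the largest best approximation error in a single step, multiplied by $C(1+\epsilon^k\Lambda_{k+1})$ in the energy norm and by $Ch(1+\epsilon^{k-1}\Lambda_k)$ in $L^2$. Consecutive spaces need not be related, and the powers of $N$ cannot be improved. Optimal orders for (1.1) follow either by balancing the two discretization errors or, for $\tau\simeq h$, by extrapolating the backward Euler method.

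Several tools come from elsewhere. Dissipativity and dyadic decompositions are classical for difference schemes [3, 13]. Time stepping along characteristics on unfitted meshes is used in [15]. We also use the comparison with a time-discrete solution from [14] and the elliptic reconstruction from [16].

Section 2 states the assumptions and derives the weak form. Section 3 describes the method. Section 4 collects the estimates for one step, and Section 5 proves stability and convergence. Section 6 gives examples showing that the results are sharp.

## 2. Notations and Assumptions

Write $\Omega,\Omega^\pm,\Gamma$ for the sets at $t=0$. We assume that $\partial\Omega$ and $\Gamma=\partial\Omega^-$ are smooth and that $\overline{\Omega^-}\subset\Omega$. The set $\Omega^-$ may be empty. The field $\mathcal V$ is smooth, compactly supported in space, and subsonic:
$$
|\mathcal V(\cdot,t)|^2<\beta^\pm\quad\text{on }\overline{\Omega^\pm(t)},\qquad 0\le t\le T.\tag{2.1}
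$$
Every smooth motion whose normal speed is below the adjacent wave speeds has such a field: extend the normal velocity along the normals and cut it off.

Let $\mathcal H^j$ consist of the functions that belong to $H^j(\Omega^\pm)$ on both sides, with norm $\|\cdot\|_j$. The norm of $H^{-1}=H^{-1}(\Omega)$ is $\|\cdot\|_{-1}$. We write $(\cdot,\cdot)$ for the $L^2(\Omega)$ product and $\langle\cdot,\cdot\rangle$ for the duality with $H^1_0$. The constants $c,C$ may depend on $T,k,s,\beta^\pm$, the geometry, and the constant in (3.1) below. They do not depend otherwise on $h$, $\tau$ or the spaces.

To obtain a weak form in which the interface is at rest, we use the unitary pull-back
$$
\mathcal U_tv=(\det\nabla\Phi_t)^{1/2}\,v\circ\Phi_t,\qquad
W(t)=\mathcal U_t\big(\mathcal V\cdot\nabla+\tfrac12\nabla\cdot\mathcal V\big)\mathcal U_t^{-1}.
$$
The map $\mathcal U_t$ preserves all the piecewise Sobolev norms up to constants, and $\mathcal U_t\partial_tu=(\partial_t-W)\mathcal U_tu$. From now on $u$ and $f$ denote $\mathcal U_tu$ and $\mathcal U_tf$. Then (1.1) becomes
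$$
\ddot u+B(t)\dot u+A(t)u+K(t)u=f,\tag{2.2}
$$
where $B=-2W$, $K=-\dot W-\kappa$, and
$$
\langle A(t)v,\phi\rangle=\int_{\Omega(t)}\beta\,\nabla\mathcal U_t^{-1}v\cdot\nabla\mathcal U_t^{-1}\phi\,dx-(Wv,W\phi)+\kappa(v,\phi).
$$
By (2.1) we can fix $\kappa\ge0$ so that this form is uniformly coercive. We take $\kappa=0$ if $\mathcal V=0$. The analysis uses the following properties.

- **(P1)** $A(t):H^1_0\to H^{-1}$ is symmetric and uniformly coercive.
- **(P2)** $B(t)$ and $K(t)$ map $L^2$ to $H^{-1}$, and $H^1_0\cap\mathcal H^{j+1}$ to $\mathcal H^j$ for $j\ge0$. Moreover $(B(t)v,v)=0$ for $v\in H^1_0$.
- **(P3)** $A(t)^{-1}$ maps $\mathcal H^{j-1}$ to $\mathcal H^{j+1}$ for $j\ge1$.

All these maps are bounded and depend smoothly on $t$ in the operator norm. Property (P2) holds because $B$ and $K$ are first-order operators with smooth coefficients and $W$ is skew. Property (P3) is elliptic regularity for transmission problems [17, Chapter 4]. Indeed, the piecewise differential operator and the conormal jump form a smooth family of isomorphisms from $H^1_0\cap\mathcal H^{j+1}$ onto $\mathcal H^{j-1}\times H^{j-1/2}(\Gamma)$.

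We set $\widetilde H^{j+1}(t)=A(t)^{-1}\mathcal H^{j-1}$. This is the pull-back of the piecewise $H^{j+1}$ functions that satisfy (1.2) and the boundary condition. Throughout, $f\in C([0,T];L^2)$ and $(u(0),\dot u(0))\in H^1_0\times L^2$.

## 3. Discretization

Let $\tau=T/N$ and $t_n=n\tau$. Let $c_1<\dots<c_s=1$ be the Radau nodes, and put $t_{n,i}=t_{n-1}+c_i\tau$.

### 3.1. Spatial Discretization

Step $n$ uses a finite-dimensional space $S_h^n\subset H^1_0$. With $\operatorname{dist}_n(v)=\inf_{\phi\in S_h^n}\|v-\phi\|_1$, our only assumption on these spaces is
$$
\operatorname{dist}_n(v)\le Ch^j\|v\|_{j+1}\qquad\text{for }v\in\widetilde H^{j+1}(t_{n,i}),\quad 1\le j\le k,\quad 1\le i\le s.\tag{3.1}
$$
No inverse inequality is required. For $\mathcal V=0$ one may use Lagrange elements on unrelated, exactly fitted, shape regular meshes of maximal size $h$. For $s=1$ one may use any conforming immersed space with property (3.1) for the jump conditions at $t_n$.

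Here is an unfitted example for all $d,k,s$. It combines the weighted spaces of [10] with a kink enrichment as in [18]. Let $\widetilde S_h$ be the Lagrange space of degree $k$ on a fixed quasi-uniform mesh of an open box containing every $\overline{\Omega(t)}$. Let $\psi$ and $\varphi$ be smooth nondegenerate level set functions, negative in $\Omega(t)$ and $\Omega^-(t)$ respectively.

**Lemma 3.1.** *The spaces $S_h^n=\mathcal U_{t_n}\{\psi(t_n)g_1+\min(\varphi(t_n),0)g_2:\ g_1,g_2\in\widetilde S_h\}$ satisfy (3.1).*

*Proof.* We work on $\Omega(t_n)$ with an arbitrary piecewise $H^{j+1}$ function $v\in H^1_0$. Sobolev extension gives $v=z_1+1_{\Omega^-(t_n)}z_2$, where $z_1,z_2$ are bounded in $H^{j+1}$ of the box by the piecewise norm of $v$. Here $z_1$ vanishes on $\partial\Omega(t_n)$ and $z_2$ on $\Gamma(t_n)$.

Put $g=z_2/\varphi$. In local coordinates with $\varphi=x_d$ we have $g=\int_0^1\partial_dz_2(x',\sigma x_d)\,d\sigma$. This formula and the Leibniz rule, applied off the interface, give
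$$
\|g\|_{H^j}+\|\varphi\nabla^{j+1}g\|_{L^2}\le C\|z_2\|_{H^{j+1}}.
$$
Let $g_2$ be the Scott–Zhang interpolant of $g$. If the patch of an element lies within distance $h$ of the interface, then $|\varphi|\le Ch$ on it. The $H^1$ norm of $\varphi(g-g_2)$ on that element is then at most $Ch^j\|g\|_{H^j(\mathrm{patch})}$. On every other patch, $|\varphi|\ge ch$ and $|\varphi|$ varies by a bounded factor, so the bound is $Ch^j\|\varphi\nabla^{j+1}g\|_{L^2(\mathrm{patch})}$. Sum over the elements, and treat $z_1/\psi$ in the same way. ∎

### 3.2. Temporal Discretization

Let $Q$ be the coefficient matrix of the $s$-stage Radau IIA method. Put
$$
\mathbf 1=(1,\dots,1)^{\mathsf T},\qquad G(z)=(I-zQ)^{-1},\qquad R(z)=e_s^{\mathsf T}G(z)\mathbf 1 .
$$
We recall the following facts from [9, Sections IV.3–IV.5]. The eigenvalues of $Q$ have positive real parts, the weights form the last row of $Q$, and the stage order is $s$. The function $R$ is the $(s-1,s)$ Padé approximant of $e^z$, and $1-|R(\mathrm ix)|^2$ is a positive multiple of $x^{2s}/|\det(I-\mathrm ixQ)|^2$. Consequently, for real $x$,
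$$
|G(\mathrm ix)|\le\frac C{1+|x|},\qquad |G(\mathrm ix)-I|\le C\min(1,|x|),\tag{3.2}
$$
$$
|R(\mathrm ix)|\le1-c\min(1,|x|)^{2s},\qquad |R(\mathrm ix)-e^{\mathrm ix}|\le C|x|^{2s}.\tag{3.3}
$$

Let $D=Q^{-1}$. Within step $n$, a subscript $i$ on an operator means evaluation at $t_{n,i}$. Given $(u_h^{n-1},v_h^{n-1})$ and a vector $\mathbf U=(U_1,\dots,U_s)$ of stage displacements, define
$$
\dot{\mathbf U}=\tau^{-1}D(\mathbf U-\mathbf 1u_h^{n-1}),\qquad
\ddot{\mathbf U}=\tau^{-1}D(\dot{\mathbf U}-\mathbf 1v_h^{n-1}),
$$
$$
r_i^n=\ddot U_i+B_i\dot U_i+(A_i+K_i)U_i-f(t_{n,i})\in H^{-1}.
$$
The method starts from $(u_h^0,v_h^0)=(u(0),\dot u(0))$. In step $n$ it finds $\mathbf U\in(S_h^n)^s$ such that
$$
\langle r_i^n,\phi\rangle=0\qquad\forall\phi\in S_h^n,\quad 1\le i\le s,\tag{3.4}
$$
and sets $u_h^n=U_s$ and $v_h^n=\dot U_s$.

The old values enter as they are, without a projection. The scheme does not depend on $\kappa$. Its integrals can be written on $\Omega(t_n)$ using only the flow over the last two steps. For $s=1$, with $\delta_t$ the backward difference quotient and $\delta_tu_h^0=v_h^0$, it reads
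$$
\langle\delta_t^2u_h^n+B(t_n)\delta_tu_h^n+(A+K)(t_n)u_h^n,\phi\rangle=(f(t_n),\phi)\qquad\forall\phi\in S_h^n .\tag{3.5}
$$

Replacing $S_h^n$ by $H^1_0$ gives the *semidiscrete* scheme. We denote its solution by $(u_\tau^n,v_\tau^n)$ and its stage displacements by $u_\tau^{n,i}$.

## 4. Some Fundamental Estimates

From now on $\epsilon\le1$ and $\tau\le\tau_0$, where $\tau_0$ is a sufficiently small constant. Let $\mathcal R_h^n$ be the $A(t_n)$-orthogonal projection onto $S_h^n$, and put $\|v\|_\tau=\|v\|_1+\tau^{-1}\|v\|_0$. By (3.1), (P3) and the Aubin–Nitsche argument,
$$
\|v-\mathcal R_h^nv\|_0\le Ch\operatorname{dist}_n(v),\qquad \|v-\mathcal R_h^nv\|_\tau\le C\operatorname{dist}_n(v).\tag{4.1}
$$
We first bound the residual of a single step.

**Lemma 4.1.** *Both schemes are uniquely solvable. Let $\widetilde{\mathbf U}$ be the stage vector of one semidiscrete step started from $(u_h^{n-1},v_h^{n-1})$. Then*
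$$
\|\mathbf r^n\|_{-1}+\|\mathbf U-\widetilde{\mathbf U}\|_\tau\le C\max_i\operatorname{dist}_n(\widetilde U_i).\tag{4.2}
$$

*Proof.* The linear part of the stage equations is
$$
\mathbb S=\tau^{-2}D^2+\tau^{-1}\operatorname{diag}(B_i)D+\operatorname{diag}(A_i+K_i).
$$
Its bilinear form is bounded in $\|\cdot\|_\tau$. Since the spectrum of $D$ lies in the right half-plane, the Lyapunov equation $\Theta D+D^{\mathsf T}\Theta=2I$ has a symmetric positive definite solution $\Theta$.

Test $\mathbb S\mathbf Z$ with $\Theta D\mathbf Z$. Replacing $A_i,B_i$ by $A(t_n),B(t_n)$ and dropping $K_i$ changes the result by at most $C\tau\|\mathbf Z\|_\tau^2$. The term with $B(t_n)$ vanishes because $\Theta$ is symmetric and $B(t_n)$ is skew. Hence
$$
\langle\mathbb S\mathbf Z,\Theta D\mathbf Z\rangle\ge\tau^{-2}\|D\mathbf Z\|_0^2+\sum_i\langle A(t_n)Z_i,Z_i\rangle-C\tau\|\mathbf Z\|_\tau^2\ge c\|\mathbf Z\|_\tau^2 .
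$$
The matrix $\Theta D$ maps $(S_h^n)^s$ onto itself. The Lax–Milgram lemma gives solvability, and Céa's lemma with (4.1) bounds $\mathbf U-\widetilde{\mathbf U}$.

Finally, $\mathbf r^n=\mathbb S(\mathbf U-\widetilde{\mathbf U})$. By (3.4) and (4.1),
$$
|\langle r_i^n,\phi\rangle|=|\langle r_i^n,\phi-\mathcal R_h^n\phi\rangle|\le C\|\mathbf U-\widetilde{\mathbf U}\|_\tau\|\phi\|_1 .\qquad∎
$$

We follow the error in $X=L^2\times H^{-1}$, one derivative below the energy space $X_1=H^1_0\times L^2$. In $X$ the generator has a domain independent of time, although the jump condition (1.2) varies. For $y=(u,v)$ put $\pi y=u$ and
$$
\mathcal A(t)y=(v,-Au-Bv),\qquad \mathcal K(t)y=(0,-Ku),
$$
$$
|y|_t^2=\|u\|_0^2+\langle v+Bu,A^{-1}(v+Bu)\rangle .
$$
The operator $\mathcal K(t)$ is bounded on $X$ and on $X_1$.

**Lemma 4.2.** *The Hilbert norms $|\cdot|_t$ are uniformly equivalent to $\|\cdot\|_X$, and $|y|_t\le(1+C|t-t'|)|y|_{t'}$. The operators $\mathcal A(t):X_1\to X$ form a smooth family of isomorphisms. With domain $X_1$, the operator $\mathcal A(t)$ is skew-adjoint in $(X,|\cdot|_t)$, and*
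$$
|\mathcal A(t)y|_t^2=\langle A(t)u,u\rangle+\|v\|_0^2 .\tag{4.3}
$$

*Proof.* The assertions about the norms follow from (P1) and (P2), and (4.3) follows by substitution. The inverse is $\mathcal A^{-1}(u,v)=(-A^{-1}(v+Bu),u)$. For $y\in X_1$,
$$
(\mathcal Ay,y)_t=(v,u)-\langle Au,A^{-1}(v+Bu)\rangle=-(Bu,u)=0 .
$$
A densely defined skew-symmetric operator with a bounded inverse on the whole space is skew-adjoint. ∎

Functions of $\mathcal A(t)$ are defined by the spectral theorem in the complexification of $X$. The next lemma contains the duality argument. It shows that a Galerkin residual has very little content at low frequencies.

**Lemma 4.3.** *For $1\le j\le k$ and $y\in\operatorname{dom}\mathcal A(t_n)^{j+1}$,*
$$
\operatorname{dist}_n(\pi y)\le Ch^j|\mathcal A(t_n)^{j+1}y|_{t_n}.\tag{4.4}
$$
*Let $p_i^n=\mathcal A(t_{n,i})^{-1}(0,r_i^n)=(-A_i^{-1}r_i^n,0)$. For $0\le j\le k$ and every $t\in[0,T]$,*
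$$
|\mathcal A(t)^{1-j}p_i^n|_t\le Ch^j\|r_i^n\|_{-1}.\tag{4.5}
$$

*Proof.* For $j\ge0$ and $y=(u,v)\in\operatorname{dom}\mathcal A^{j+1}$ we claim that
$$
\|u\|_{j+1}+\|v\|_j+\|Au\|_{j-1}\le C|\mathcal A^{j+1}y|_t .\tag{4.6}
$$
The case $j=0$ is (4.3). For $j\ge1$, the induction hypothesis for $\mathcal Ay=(v,g)$ bounds $v$ in $H^1_0\cap\mathcal H^j$ and $g$ in $\mathcal H^{j-1}$. It therefore bounds $Au=-g-Bv$ in $\mathcal H^{j-1}$, and (P3) completes the induction. Since $t_{n,s}=t_n$, (3.1) now gives (4.4).

For $j=0$, (4.5) follows from (4.3). Let $j\ge1$, $z\in X$ and $\zeta=\pi\mathcal A(t)^{-j-1}z$. We have
$$
\mathcal A(t)p_i^n=(0,A(t)A_i^{-1}r_i^n),\qquad ((0,q),y)_t=-\langle q,\pi\mathcal A(t)^{-1}y\rangle .
$$
Skew-adjointness, followed by (3.4), gives
$$
|(\mathcal A(t)^{1-j}p_i^n,z)_t|=|\langle r_i^n,A_i^{-1}A(t)\zeta\rangle|\le\|r_i^n\|_{-1}\operatorname{dist}_n\big(A_i^{-1}A(t)\zeta\big).
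$$
By (3.1), (P3) and (4.6), the last distance is at most $Ch^j\|A(t)\zeta\|_{j-1}\le Ch^j|z|_t$. ∎

The motion enters through the following two perturbation lemmas.

**Lemma 4.4.** *Let $t\in[0,T]$ with $|t-t_n|\le\tau$, and let $\mathbf Z\in X_1^s$ satisfy*
$$
\mathbf Z=\mathbf b+\tau Q\operatorname{diag}(\mathcal A_i+\mathcal K_i)\mathbf Z.\tag{4.7}
$$
*Then $\mathbf Z=G(\tau\mathcal A(t))\mathbf b+\mathbf E$, where*
$$
\|\mathbf E\|_X+\tau\|\mathbf E\|_{X_1}\le C\tau\|\mathbf b\|_X .
$$
*If $\mathbf b\in X_1^s$, then also $\|\mathbf E\|_{X_1}\le C\tau\|\mathbf b\|_{X_1}$.*

*Proof.* Write $G=G(\tau\mathcal A(t))$ and $\|\cdot\|_*=\|\cdot\|_X+\tau\|\cdot\|_{X_1}$. By (3.2),
$$
\|G\mathbf b\|_*\le C\|\mathbf b\|_X,\qquad \|G\mathbf b\|_{X_1}\le C\|\mathbf b\|_{X_1}.\tag{4.8}
$$
Equation (4.7) gives $\mathbf E=\tau GQ\operatorname{diag}(\mathcal A_i-\mathcal A(t)+\mathcal K_i)\mathbf Z$. Since $\|\mathcal A_i-\mathcal A(t)\|_{X_1\to X}\le C\tau$, (4.8) yields
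$$
\|\mathbf E\|_*\le C\tau\|\mathbf Z\|_*,\qquad \|\mathbf E\|_{X_1}\le C\tau\|\mathbf Z\|_{X_1}.
$$
Insert $\mathbf Z=G\mathbf b+\mathbf E$ and absorb the terms with $\mathbf E$. ∎

Fix a smooth even function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$.

**Lemma 4.5.** *Uniformly in $\omega>0$,*
$$
\|\chi(-\mathrm i\mathcal A(t)/\omega)-\chi(-\mathrm i\mathcal A(t')/\omega)\|_{X\to X}\le C|t-t'|.
$$

*Proof.* The Cayley transform $\mathcal C(t)=2\omega(\omega-\mathcal A(t))^{-1}-I$ is unitary for $|\cdot|_t$. Its integer powers are therefore uniformly bounded on $X$. Moreover,
$$
\mathcal C(t)-\mathcal C(t')=2\omega(\omega-\mathcal A(t))^{-1}\big(\mathcal A(t)-\mathcal A(t')\big)(\omega-\mathcal A(t'))^{-1}.
$$
The last resolvent is bounded from $X$ to $X_1$ uniformly in $\omega$, so this difference is $O(|t-t'|)$. Telescoping gives $\|\mathcal C(t)^m-\mathcal C(t')^m\|\le C|m||t-t'|$ for $m\in\mathbb Z$.

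Let $a_m$ be the Fourier coefficients of the smooth periodic function $\vartheta\mapsto\chi(\tan(\vartheta/2))$. Then $\chi(-\mathrm i\mathcal A/\omega)=\sum_ma_m\mathcal C^m$ and $\sum_m|ma_m|<\infty$, which proves the claim. ∎

## 5. Error Estimates

Let
$$
y^n=(u_h^n-u_\tau^n,\ v_h^n-v_\tau^n),\qquad \varrho=\max_{n,i}\|r_i^n\|_{-1},\qquad \xi_\ell=2^{-\ell}.
$$
Thus $y^0=0$. For a constant $\lambda\ge1$ to be fixed, define $L$ by $\lambda\tau\le\xi_L^{2s}<4^s\lambda\tau$. We take $\tau_0$ so small that $L\ge1$. With $\chi_\ell(t)=\chi(-\mathrm i\tau\mathcal A(t)/\xi_\ell)$, set
$$
P_0=I-\chi_0,\qquad P_\ell=\chi_{\ell-1}-\chi_\ell\quad(0<\ell<L),\qquad P_L=\chi_{L-1}.
$$
These operators sum to $I$. A frequency $\omega$ in the support of $P_\ell$ satisfies $|\tau\omega|\ge\xi_\ell/2$ if $\ell<L$, and $|\tau\omega|\le2\xi_\ell$ if $\ell\ge1$. By Lemmas 4.2 and 4.5,
$$
|P_\ell(t)y|_t\le|P_\ell(t')y|_{t'}+C|t-t'|\,\|y\|_X .\tag{5.1}
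$$

Our first theorem takes the place of the parabolic strong stability estimates in [6, 8].

**Theorem 5.1 (Stability).** *There are constants $\lambda$ and $C$ such that, for all $n$, all $t\in[0,T]$ with $|t-t_n|\le\tau$, and $1\le j\le k+1$,*
$$
\|y^n\|_X\le Ch(1+\epsilon^{k-1}\Lambda_k)\varrho\le C\epsilon\varrho,\tag{5.2a}
$$
$$
|\mathcal A(t)P_0(t)y^n|_t\le C\varrho,\tag{5.2b}
$$
$$
\tau^{-1}\sum_{\ell=1}^L\xi_\ell^j|P_\ell(t)y^n|_t\le C(1+\epsilon^k\Lambda_{k+j})\varrho .\tag{5.2c}
$$

*Proof.* Let $\mathbf Y\in X_1^s$ collect the differences between the stage displacements and velocities of the two schemes. Then $Y_s=y^n$ and
$$
\mathbf Y=\mathbf 1y^{n-1}+\tau Q\big(\operatorname{diag}(\mathcal A_i+\mathcal K_i)\mathbf Y+\operatorname{diag}(\mathcal A_i)\mathbf p^n\big).
$$
Thus $\mathbf Y+\mathbf p^n$, the error of the elliptic reconstruction, solves (4.7) with
$$
\mathbf b=\mathbf 1y^{n-1}+\mathbf p^n-\tau Q\operatorname{diag}(\mathcal K_i)\mathbf p^n .
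$$
By (4.5), $\|\mathbf p^n\|_X\le Ch\varrho$. Lemma 4.4 and (4.8) now give
$$
y^n=R(\tau\mathcal A(t))y^{n-1}+e_s^{\mathsf T}\big(G(\tau\mathcal A(t))-I\big)\mathbf p^n+E,\tag{5.3}
$$
where
$$
\|E\|_X+\tau\|E\|_{X_1}\le C\tau(\|y^{n-1}\|_X+h\varrho).
$$

Take $t=t_n$ and apply $P_\ell(t_n)$. For $\ell\ge1$, (3.2) and (4.5) bound the middle term by
$$
C\xi_\ell(\xi_\ell/\tau)^{k-1}|\mathcal A(t_n)^{1-k}\mathbf p^n|_{t_n}\le C\tau F_\ell\varrho,\qquad F_\ell=(\epsilon\xi_\ell)^k .
$$
For $\ell=0$ it is at most $Ch\varrho=C\tau F_0\varrho$, with $F_0=\epsilon$. Put $\mu_\ell=1-c\xi_\ell^{2s}$ for $\ell<L$ and $\mu_L=1$. From (3.3) and (5.1),
$$
|P_\ell(t_n)y^n|_{t_n}\le\mu_\ell|P_\ell(t_{n-1})y^{n-1}|_{t_{n-1}}+C\tau\big(\|y^{n-1}\|_X+h\varrho+F_\ell\varrho\big).
$$
Define
$$
M_\ell=\max_ne^{-\lambda t_n}|P_\ell(t_n)y^n|_{t_n},\qquad M=\max_ne^{-\lambda t_n}|y^n|_{t_n}.
$$
We have $1-\mu_\ell e^{-\lambda\tau}\ge c\xi_\ell^{2s}$ for every $\ell$. For $\ell=L$ this follows from the choice of $L$. Therefore
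$$
M_\ell\le C\tau\xi_\ell^{-2s}(M+h\varrho+F_\ell\varrho),\tag{5.4}
$$
with $C$ independent of $\lambda$.

*Proof of (5.2a).* We have $M\le\sum_\ell M_\ell$ and $\tau\sum_\ell\xi_\ell^{-2s}\le2/\lambda$. Comparison with (1.3) also gives
$$
\sum_{\ell=0}^L\xi_\ell^{j-2s}\le C\Lambda_j\qquad(j\ge1).\tag{5.5}
$$
Summing (5.4), we obtain
$$
M\le C\lambda^{-1}(M+h\varrho)+C\tau(\epsilon+\epsilon^k\Lambda_k)\varrho .
$$
Fix $\lambda$ so that $C\lambda^{-1}\le\frac12$. This proves the first inequality of (5.2a), since $e^{\lambda T}$ is now a constant. The second follows from $\tau\Lambda_k\le T$.

*Proof of (5.2b).* By (5.4), (5.2a) and (5.1), $|P_0(t)y^{n-1}|_t\le C\tau\varrho$. Apply $\mathcal A(t)P_0(t)$ to (5.3). Since $|xR(\mathrm ix)|\le C$,
$$
|\mathcal A(t)P_0(t)y^n|_t\le C\tau^{-1}|P_0(t)y^{n-1}|_t+C\|\mathbf p^n\|_{X_1}+C\|E\|_{X_1}\le C\varrho .
$$

*Proof of (5.2c).* For $t=t_n$, estimates (5.4), (5.5) and (5.2a) bound the left side by
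$$
C\Lambda_j(M+h\varrho)+C\epsilon^k\Lambda_{k+j}\varrho\le C\big(h\Lambda_j+\epsilon^k\tau\Lambda_j\Lambda_k+\epsilon^k\Lambda_{k+j}\big)\varrho .
$$
Here $h\Lambda_j\le T$. Chebyshev's sum inequality for decreasing sequences gives $\tau\Lambda_j\Lambda_k\le T\Lambda_{k+j}$. Passing from $t_n$ to $t$ adds at most $C\|y^n\|_X\le C\varrho$, by (5.1). ∎

The residual itself depends on the error. We absorb this dependence under the condition
$$
\epsilon^{2k}\Lambda_{2k+1}\le\gamma.\tag{5.6}
$$
For $s\le k$ the sum $\Lambda_{2k+1}$ is bounded, so (5.6) only asks that $h/\tau$ be below a constant. For backward Euler, whose numerical viscosity is of size $\tau$, this is the natural counterpart of the condition $h^2\le\gamma\tau$ in [6, 8].

**Theorem 5.2.** *There is $\gamma>0$ such that (5.6) implies, for all $n$,*
$$
\|u_h^n-u_\tau^n\|_1+\|v_h^n-v_\tau^n\|_0\le C(1+\epsilon^k\Lambda_{k+1})\,\eta,\tag{5.7a}
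$$
$$
\|u_h^n-u_\tau^n\|_0\le Ch(1+\epsilon^{k-1}\Lambda_k)\,\eta,\tag{5.7b}
$$
*where $\eta=\max_{n,i}\operatorname{dist}_n(u_\tau^{n,i})$.*

*Proof.* Let $\widetilde{\mathbf U}$ be as in Lemma 4.1, and evaluate all operators and norms at $t_n$. Put $G_i=e_i^{\mathsf T}G(\tau\mathcal A)\mathbf 1$. Lemma 4.4 with $\mathbf b=\mathbf 1y^{n-1}$, together with (5.2a), gives
$$
\widetilde U_i-u_\tau^{n,i}=\sum_{\ell=0}^L\pi G_iP_\ell y^{n-1}+\pi E_i,\qquad \|E_i\|_{X_1}\le C\epsilon\varrho .
$$
For $\ell=0$ we use (4.4) with $j=1$, then (3.2) and (5.2b):
$$
\operatorname{dist}_n(\pi G_iP_0y^{n-1})\le Ch|\mathcal A^2G_iP_0y^{n-1}|\le C\epsilon|\mathcal AP_0y^{n-1}|\le C\epsilon\varrho .
$$
For the other bands we use (4.4) with $j=k$, then (5.2c) with $j=k+1$:
$$
\sum_{\ell\ge1}\operatorname{dist}_n(\pi G_iP_\ell y^{n-1})\le Ch^k\sum_{\ell\ge1}\Big(\frac{\xi_\ell}\tau\Big)^{k+1}|P_\ell y^{n-1}|\le C\epsilon^k(1+\epsilon^k\Lambda_{2k+1})\varrho .
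$$
Altogether,
$$
\operatorname{dist}_n(\widetilde U_i-u_\tau^{n,i})\le C\theta\varrho,\qquad \theta=\epsilon+\epsilon^{2k}\Lambda_{2k+1}\le\gamma^{1/(2k)}+\gamma .\tag{5.8}
$$
Lemma 4.1 now gives $\varrho\le C\eta+C\theta\varrho$. Hence $\varrho\le C\eta$ for small $\gamma$.

Estimate (5.7b) follows from (5.2a). For (5.7a), write
$$
|\mathcal Ay^n|\le|\mathcal AP_0y^n|+2\tau^{-1}\sum_{\ell\ge1}\xi_\ell|P_\ell y^n|,
$$
and use (4.3), (5.2b), and (5.2c) with $j=1$. ∎

It remains to estimate the temporal error. The following lemma propagates consistency errors in the energy norm.

**Lemma 5.3.** *Let $z^0=0$. Suppose that $\mathbf Z^n$ solves (4.7) with $\mathbf b=\mathbf 1z^{n-1}+\boldsymbol\delta^n$, where $\boldsymbol\delta^n\in X_1^s$, and that $z^n=Z_s^n$. Then*
$$
\max_n\|\mathbf Z^n\|_{X_1}\le C\sum_n\|\boldsymbol\delta^n\|_{X_1}.
$$

*Proof.* Lemma 4.4, the bound $|R(\mathrm ix)|\le1$ and (4.3) give
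$$
|\mathcal A(t_n)z^n|_{t_n}\le(1+C\tau)|\mathcal A(t_{n-1})z^{n-1}|_{t_{n-1}}+C\|\boldsymbol\delta^n\|_{X_1}.
$$
Gronwall's lemma bounds $z^n$. Lemma 4.4 and (4.8) then bound the other stages. ∎

In the remaining results $C$ may also depend on the exact solution.

**Theorem 5.4.** *Assume (5.6) and*
$$
u\in C^{s+1}([0,T];H^1_0)\cap C^{s+2}([0,T];L^2)\cap C([0,T];\mathcal H^{k+1}).
$$
*Then, for all $n$,*
$$
\|u(t_n)-u_h^n\|_1+\|\dot u(t_n)-v_h^n\|_0\le C(1+\epsilon^k\Lambda_{k+1})(h^k+\tau^s),
$$
$$
\|u(t_n)-u_h^n\|_0\le C(1+\epsilon^{k-1}\Lambda_k)h^{k+1}+C\tau^s .
$$
*For small $h$, each of the following choices satisfies (5.6) and gives optimal orders.*

1. *If $s\ge k+1$ and $\tau^s\simeq h^k$, the energy error is $O(h^k)$.*
2. *If $k\ge2$, $s\ge k+4$ and $\tau^s\simeq h^{k+1}$, the energy error is $O(h^k)$ and the $L^2$ error is $O(h^{k+1})$.*

*Proof.* Since the stage order is $s$, the values of $(u,\dot u)$ satisfy the first-order stage equations with defects $O(\tau^{s+1})$ in $X_1$. By Lemma 5.3, the semidiscrete error is $O(\tau^s)$ in $X_1$ at all stages.

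Equation (2.2) shows that $A(t)u(t)\in L^2$, so $u(t)\in\widetilde H^{k+1}(t)$. Thus $\eta\le C(h^k+\tau^s)$. Both bounds follow from Theorem 5.2, because $h(1+\epsilon^{k-1}\Lambda_k)\le C$.

In case 1, $\epsilon^k\simeq\tau^{s-k}\le C\tau$. In case 2, $\epsilon^{k-1}\simeq\tau^{(k-1)(s-k-1)/(k+1)}\le C\tau$. Since $\tau\Lambda_j\le T$, the relevant factors are bounded, and $\epsilon^{2k}\Lambda_{2k+1}\le C\tau$ in both cases. ∎

We turn to steps proportional to $h$. For a medium at rest, the full order of the Radau IIA method is available.

**Corollary 5.5.** *Let $\mathcal V=0$, $f=0$, $k=2s-1$ and $(u(0),\dot u(0))\in\operatorname{dom}\mathcal A^{k+2}$. If $h/\tau$ is below a constant, then*
$$
\|u(t_n)-u_h^n\|_1+\|\dot u(t_n)-v_h^n\|_0\le C\big(\tau^k+h^k\log(1+N)\big).
$$

*Proof.* Let $z=(u(0),\dot u(0))$. By (3.3), $|R(\mathrm ix)^n-e^{\mathrm inx}|\le Cn|x|^{k+1}$. The semidiscrete energy error is therefore at most $C\tau^k|\mathcal A^{k+2}z|$. The stages are $G_iR(\tau\mathcal A)^{n-1}z$, so (4.4) gives $\eta\le Ch^k$. Apply (5.7a). ∎

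For moving interfaces we take $s=1$, which gives the smallest sums $\Lambda_j$. The temporal order is recovered by Richardson extrapolation, using an error expansion of the type introduced in [7]. We state the result for waves that start from rest.

Run (3.5) with the steps $\tau/m$, $m=1,\dots,k+1$. Each run may use any spaces satisfying (3.1). Let $(\bar u_h^n,\bar v_h^n)$ be the linear combination of the results at $t_n$ with the weights determined by
$$
\sum_m\alpha_m=1,\qquad \sum_m\alpha_mm^{-l}=0\quad(1\le l\le k).
$$

**Theorem 5.6.** *Let the initial data vanish. Let $f\in C^\infty([0,T];\mathcal H^j)$ for all $j$, with $f=0$ near $t=0$. There is a constant $C_0$ such that, for any fixed $C_1\ge C_0$, for $C_0h\le\tau\le C_1h$ and for small $h$,*
$$
\|u(t_n)-\bar u_h^n\|_1+\|\dot u(t_n)-\bar v_h^n\|_0\le C\begin{cases}h|\log h|,&k=1,\\ h^k,&k\ge2,\end{cases}
$$
$$
\|u(t_n)-\bar u_h^n\|_0\le C\begin{cases}h^{3/2},&k=1,\\ h^3|\log h|,&k=2,\\ h^{k+1},&k\ge3.\end{cases}
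$$

*Proof.* *Regularity.* We use Kato's theorem [11], in the form of [19, Chapter 5, Theorems 2.3, 4.8 and 5.3]. Let $\mathcal L$ be the sum of $\mathcal A$ and a smooth family of bounded operators on $X$, and let $F\in C^1([0,T];X)$. Then $\dot y=\mathcal Ly+F$, $y(0)=0$, has a unique solution in $C^1([0,T];X)$ with values in $X_1$. Lemma 4.2 supplies the hypotheses, namely a stable family of generators with constant domain and $C^1$ dependence on time.

Suppose that $F$ is smooth and vanishes near $t=0$. After multiplying $y$ and $F$ by an exponential, we may assume that $\mathcal L:X_1\to X$ is invertible. The problem
$$
\dot z=(\mathcal L+\dot{\mathcal L}\mathcal L^{-1})z+\dot F-\dot{\mathcal L}\mathcal L^{-1}F,\qquad z(0)=0,
$$
is of the same type. The derivative of $\mathcal L^{-1}(z-F)$ equals $z$, so uniqueness gives $y=\mathcal L^{-1}(z-F)$ and $\dot y=z$. Induction on the order of differentiability, over all problems of this type, yields $y\in C^\infty([0,T];X_1)$.

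In particular $u\in C^\infty([0,T];H^1_0)$. Repeated use of
$$
u=A^{-1}(f-\ddot u-B\dot u-Ku)
$$
with (P2) and (P3) shows that $u\in C^\infty([0,T];\mathcal H^j)$ for every $j$ and that $u(t)\in\widetilde H^{k+1}(t)$. Also, $u$ vanishes near $t=0$.

*Expansion.* For a step $\sigma$, Taylor expansion writes the operator in (3.5) as $\sum_l\sigma^lL_l$. Here $L_0$ is the operator in (2.2), and for $l\ge1$ the operator $L_l$ is a linear combination of $\partial_t^{l+2}$ and $B\partial_t^{l+1}$. Put $u_0=u$ and solve, with zero initial data,
$$
L_0u_l=-\sum_{j=1}^lL_ju_{l-j},\qquad 1\le l\le k.
$$
Each right side satisfies the assumptions on $f$, so each $u_l$ has the regularity just proved. We extend these functions by zero to negative times.

The sum $w=\sum_{l\le k}\sigma^lu_l$ satisfies the semidiscrete version of (3.5) up to $O(\sigma^{k+1})$ in $L^2$. For the pair $(w,\delta_tw)$ this is a defect $O(\sigma^{k+2})$ in $X_1$ per step. By Lemma 5.3,
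$$
\|u_\sigma^n-w(n\sigma)\|_1+\|v_\sigma^n-\delta_tw(n\sigma)\|_0\le C\sigma^{k+1}.
$$

*Conclusion.* Expand $\delta_tw$ in powers of $\sigma$ as well. The weights $\alpha_m$ remove the powers $\sigma,\dots,\sigma^k$, so the extrapolated semidiscrete error is $O(\tau^{k+1})$ in $X_1$. Moreover $w(t)\in\widetilde H^{k+1}(t)$, so $\eta\le C(h^k+\tau^{k+1})$ in every run. Since $s=1\le k$, all runs satisfy (5.6) when $C_0$ is large. Apply Theorem 5.2 to each of them, and use (1.3). ∎

**Remark 5.7.** The analysis assumes conforming spaces, exact integration and uniform time steps. It does not cover the nonconforming immersed spaces of [8] or the geometry errors treated in [4]. We do not know whether the logarithms in the borderline cases are necessary.

## 6. Examples

We now show that the powers of $N$ in Theorem 5.2 are attained. A stationary polynomial solution and two quasi-uniform meshes suffice.

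**Theorem 6.1.** *Let $\Omega=(0,1)$, $T=1$, $\beta=1$, $\mathcal V=0$, $u(x,t)=x^{k+1}-x$ and $f=-u''$. There are constants $\gamma',c>0$ with the following property. If $\tau$ is small and $\epsilon^{2k}\Lambda_{2k+1}\le\gamma'$, then there is a sequence of Lagrange spaces of degree $k$, on meshes with all cell sizes in $[h/4,h]$, such that*
$$
\|u-u_h^N\|_1\ge c\,h^k\epsilon^kN^{1-\frac{k+1}{2s}},\qquad
\|u-u_h^N\|_0\ge c\,h^{k+1}\epsilon^{k-1}N^{1-\frac k{2s}} .
$$
*The semidiscrete solution equals $u$. Hence the accumulation term in (5.7a) is sharp for $k+1<2s$, and that in (5.7b) is sharp for $k<2s$.*

*Proof.* Let $m=\lceil\tau^{-1+1/(2s)}\rceil$, $\omega=2\pi m$ and $\phi=\sin\omega x$. As $\tau\to0$ we have $\omega\to\infty$ and $h\omega\le\tau\omega\to0$. Put $\nu=h^{2k}\omega^{k+1}$.

*The meshes.* Divide $(0,1)$ into $4m$ equal intervals. On each of them $\phi^{(k+1)}$ has one sign. Let $q=\lceil1/(4mh)\rceil$ and $\bar h=1/(4mq)\in[h/2,h]$. The mesh $\mathcal T^\pm$ has $q$ equal cells in each interval where $\pm\phi^{(k+1)}>0$, and $2q$ equal cells in each of the others.

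Let $\mathcal R^\pm$ be the corresponding elliptic projections. The derivative of $\mathcal R^\pm u$ is the cellwise $L^2$ projection of $u'$ onto polynomials of degree $k-1$. On a cell $(a,b)$, Rodrigues' formula therefore gives
$$
(u-\mathcal R^\pm u)'=\frac{(k+1)!}{(2k)!}\frac{d^k}{dx^k}\big[(x-a)^k(x-b)^k\big].
$$
Integrating by parts $k$ times, we find, with a constant $c_k>0$,
$$
\begin{aligned}
g^\pm:=((u-\mathcal R^\pm u)',\phi')&=\frac{(k+1)!}{(2k)!}\sum_{(a,b)}\int_a^b(x-a)^k(b-x)^k\phi^{(k+1)}\,dx\\
&=\pm c_k\bar h^{2k}\omega^{k+1}\Big(\frac{1-4^{-k}}\pi+O(h\omega)\Big).
\end{aligned}
$$
Thus $c\nu\le\pm g^\pm\le C\nu$. Put $\zeta=R(\mathrm i\tau\omega)$. In step $n$ we use $\mathcal T^+$ if $\operatorname{Im}\zeta^{N-n}\ge0$, and $\mathcal T^-$ otherwise. Let $g^n$ be the corresponding value $g^\pm$.

*The residual.* Put $\phi_n=\phi-\mathcal R_h^n\phi$. Then $\|\phi_n\|_1+h^{-1}\|\phi_n\|_0\le Ch^k\omega^{k+1}$. Since $\mathbf r^n=\mathbb S(\mathbf U-\widetilde{\mathbf U})$ and $(U_i',\phi_n')=0$,
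$$
\langle r_i^n,\phi\rangle=\langle r_i^n,\phi_n\rangle
=-g^n-((\widetilde U_i-u)',\phi_n')+\tau^{-2}\big((D^2(\mathbf U-\widetilde{\mathbf U}))_i,\phi_n\big).
$$
We have $\varrho\le C\eta\le Ch^k$. By (5.8) and the orthogonality of $\phi_n$ to $S_h^n$, the second term is $O(\theta\nu)$. By (4.2), the third is $O(\epsilon\nu)$. Hence
$$
\langle r_i^n,\phi\rangle=-g^n+O(\theta\nu).
$$

*The resonance.* Let $z^n=(v_h^n,\phi)+\mathrm i\omega(u_h^n-u,\phi)$. Since $-\phi''=\omega^2\phi$, the stage equations give
$$
z^n=\zeta z^{n-1}+\tau\sum_i\big(e_s^{\mathsf T}G(\mathrm i\tau\omega)Q\big)_i\langle r_i^n,\phi\rangle,\qquad z^0=0.
$$
The coefficients in the sum are bounded and add up to $1+O(\tau\omega)$. By the choice of the meshes,
$$
-\operatorname{Im}z^N\ge c\nu\,\tau\sum_{j=0}^{N-1}|\operatorname{Im}\zeta^j|-C(\theta+\tau\omega)\nu .
$$As $N(\tau\omega)^{2s}\le C$, (3.3) shows that $|\zeta|^N\ge c$ and that $\vartheta=\arg\zeta\simeq\tau\omega$. For small $\tau$,
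$$
\tau\sum_{j=0}^{N-1}|\sin j\vartheta|\ge\tau\sum_{j=0}^{N-1}\sin^2j\vartheta\ge\frac12-\frac\tau{2\sin\vartheta}\ge\frac14 .
$$
If $\gamma'$ and $\tau$ are small, we conclude that $\omega|(u-u_h^N,\phi)|\ge c\nu$.

The left side is at most $\omega\|u-u_h^N\|_0$. After an integration by parts, it is also at most $\|u-u_h^N\|_1$. Inserting $\omega\simeq\tau^{-1+1/(2s)}$ gives both bounds. ∎

In particular, for $k=s=1$ and $\tau\simeq h$, changing the mesh can lower the spatial $L^2$ order from $2$ to $3/2$. Our last example shows that a lower bound on $\tau/h$ is needed even for stability.

**Proposition 6.2.** *Let $\mathcal V=0$ and $f=0$. Let $S^c\subsetneq S^f$ be nested Lagrange spaces on quasi-uniform meshes of size $h$. In (3.5), take $S_h^n=S^c$ if $3$ divides $n$, and $S_h^n=S^f$ otherwise. If $\tau/h$ is below a constant independent of $h$, then some solutions grow at least like $(3/2)^{n/3}$.*

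*Proof.* By the inverse inequality, one step is the $L^2$ projection of $2u_h^{n-1}-u_h^{n-2}$ onto $S_h^n$, up to an operator of norm $O(\tau^2/h^2)$. Neglect this operator for the moment, and consider the map that advances $(u_h^{3m-1},u_h^{3m})\in S^f\times S^c$ by three steps.

On $S^c\times S^c$ it acts by a fixed $2\times2$ matrix whose only eigenvalue is $1$. A component orthogonal to $S^c$ takes the successive values $a,0,-a,-2a,0$, so it is multiplied by $-2$. The resolvent is therefore bounded on the circle $|z+2|=\frac12$, uniformly in $h$. For small $\tau/h$, the perturbed map still has an eigenvalue inside this circle. ∎
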